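\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{On the convex midrange crossing constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp crossing lemma, in terms of the minimum degree, for graphs drawn with their vertices in convex position. If all $n$ vertices have degree at least $2k$, then there are at least $\lceil k(k-2)(2k-1)/8\rceil\, n$ crossings. For every $k\ge2$, this is best possible up to an additive term independent of $n$.

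It follows that the midrange crossing constant of convex drawings is exactly $1/4$ for regular graphs, for almost regular graphs, and for drawings whose edge endpoints are equidistributed. This answers a question of Lepsveridze and Sol\'e-Pi in these settings; for arbitrary degree sequences the question remains open. We also determine the constant to be $1/6$ for drawings on any number of parallel lines. In particular, the midrange crossing constant of bipartite graphs is at most $1/6$, which is smaller than the value $16/(9\pi^2)$ given by the construction of Pach and T\'oth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are simple, and $n$ and $m$ denote the numbers of vertices and edges. A \emph{convex drawing} places the vertices in convex position and represents each edge by a segment. Two edges with four distinct endpoints cross exactly when these endpoints alternate along the convex hull, so only the cyclic order of the vertices matters. We write $\crs(\D)$ for the number of crossing pairs of edges in a drawing $\D$. Alternating edges must also cross when they are arbitrary curves in a disk with the vertices on its boundary. Our lower bounds for convex drawings therefore apply to the one-page, or outerplanar, crossing number.

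\subsection{The midrange crossing constant and our work}
The Crossing Lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{Leighton} forces $\Omega(m^3/n^2)$ crossings in every drawing with $m\ge4n$. Pach, Spencer and T\'oth~\cite{PST} proved that, in the range $n\ll m\ll n^2$, the minimum is $(\kappa+o(1))m^3/n^2$ for a number $\kappa$ called the \emph{midrange crossing constant}. Its value is unknown. B\"ungener, Franz, Kaufmann and Pfister~\cite{BFKP} showed that $\kappa\ge 1/27.3$. Pach and T\'oth~\cite{PT} showed that $\kappa\le8/(9\pi^2)$, and Lepsveridze and Sol\'e-Pi~\cite{LS} recently proved that this inequality is strict.

The analogous constant is known exactly for very few classes of drawings. It equals $8/(9\pi^2)$ for geodesic drawings with uniformly distributed vertices, and $2/3$ for two-layer drawings~\cite{LS}. The same paper singles out convex drawings as a class for which the answer is not known. Our main result solves this problem under a hypothesis on the minimum degree, and does so exactly for every even degree. Put
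\begin{equation}\label{eq:f}
 f(k):=\left\lceil\frac{k(k-2)(2k-1)}{8}\right\rceil ,
\end{equation}
so that $f(2),\dots,f(6)$ are $0,2,7,17,33$.

\begin{theorem}\label{thm:main}
Let $k\ge2$. Every convex drawing $\D$ of an $n$-vertex graph with minimum degree at least $2k$ satisfies
\[
 \crs(\D)\ge f(k)\,n\,.
\]
For every $n\ge2k+1$, there is such a drawing with at most $f(k)\,n+O(k^4)$ crossings.
\end{theorem}

Throughout, implied constants are absolute. A $2k$-regular graph has $m=kn$, so the bound reads $(1/4-o(1))m^3/n^2$ for large $k$. The most obvious candidate, which joins each vertex to its $k$ nearest vertices on either side, has the larger constant $1/3$. The optimal drawings are instead long and thin, and about half of their edges join the two long sides.

We stress what is not proved here. We do not improve the bounds on $\kappa$, and we do not show that $1/4$ remains correct for convex drawings of graphs with arbitrary degree sequences.

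\subsection{Restricted drawing classes and main results}
Theorem~\ref{thm:main} is stable under small changes of the degrees, and this determines the midrange constant in two further settings. The second one is a counterpart of the uniformity hypothesis of~\cite{LS}.

\begin{definition}[Almost regular sequences]
A sequence of graphs is \emph{almost regular} if
\[
 \sum_v\Bigl|\deg(v)-\frac{2m}{n}\Bigr|=o(m)\,.
\]
\end{definition}

\begin{definition}[Uniform convex drawing sequences]
Consider convex drawings $\D_n$ whose vertices are the $n$-th roots of unity. The sequence is \emph{uniform} if the measures $\frac1{2m}\sum_v\deg(v)\,\delta_v$ converge weakly to the uniform probability measure on the circle.
\end{definition}

\begin{theorem}\label{thm:regular}
Suppose $n\ll m\ll n^2$. Convex drawings of an almost regular sequence of graphs have at least
\[
 \Bigl(\frac14-o(1)\Bigr)\frac{m^3}{n^2}
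\]
crossings. The constant $1/4$ is attained along every such sequence of pairs $(n,m)$. If $m/n$ is an integer, it is attained by regular graphs.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Let $\D_n$ be a uniform sequence of convex drawings with $m/n^2\to e>0$. Then
\[
 \crs(\D_n)\ge\frac14\,e^3n^4-o(n^4)\,.
\]
For every $0<e<1/7$, some uniform sequence with $m/n^2\to e$ has at most $(1/4+O(e))\,e^3n^4+o(n^4)$ crossings.
\end{theorem}

A simpler form of our argument applies to the following class, with no hypothesis on the degrees.

\begin{definition}[Layered drawings]
A \emph{layered drawing} is a straight-line drawing whose vertices lie on a family of parallel lines, and whose edges all join consecutive lines. It is a \emph{two-layer drawing} if there are only two lines.
\end{definition}

\begin{theorem}\label{thm:layered}
Suppose $n\ll m\ll n^2$. The least number of crossings in a layered drawing with $n$ vertices and $m$ edges is $(1/6+o(1))\,m^3/n^2$. In particular, the midrange crossing constant $\kappa_{\mathrm{bip}}$ of bipartite graphs satisfies
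\[
 \kappa_{\mathrm{bip}}\le\frac16<\frac{16}{9\pi^2}\,.
\]
\end{theorem}

The existence of $\kappa_{\mathrm{bip}}$ is due to Czabarka, Reiswig, Sz\'ekely and Wang~\cite{CRSW}. A random bipartition retains half of the edges and a quarter of the crossings on average, so $\kappa_{\mathrm{bip}}\le2\kappa$. Applied to the Pach--T\'oth drawing, this gives $16/(9\pi^2)\approx0.180$. Theorem~\ref{thm:layered} lowers that value by about seven percent.

\subsection{Comparison to prior works}
Crossing lemmas for one-page drawings go back to Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o~\cite{SSSV}. Aichholzer et al.~\cite{Aich} obtained the constant $20/243$ by applying random sampling to bounds for sparse drawings. Pfister~\cite{Pfister} proved that a convex drawing with at most $s$ crossings on each edge has at most $(\sqrt2+o(1))\sqrt s\,n$ edges as $s\to\infty$. Repeatedly deleting a most crossed edge turns this into the midrange lower bound $1/6$, which we recover in Proposition~\ref{prop:linear}.

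The closest sharp result is the two-layer theorem of~\cite{LS}. Its proof is analytic, and its extremal example is a band of edges from~\cite{ADFS}. That band reappears in both of our constructions. A sharp constant is also known for twisted drawings~\cite{twisted}. The recent proofs of the Harary--Hill and Zarankiewicz conjectures~\cite{OpenAI} concern complete and complete bipartite graphs, and are not used here.

Our proof is discrete. We write the number of crossings as a sum, over pairs of vertices, of a product of two counts. We bound each product from below by a sum of two terms, one for each vertex of the pair, chosen so that the terms belonging to a vertex telescope. A vertex with $a$ neighbors after it and $b$ neighbors before it is left with a contribution $\Psi(a)+\Psi(b)$. The function $\Psi$ is a cubic polynomial on $[0,2k]$, symmetric about its point of inflection at $k$. Hence the contribution is the same for every way of writing $2k=a+b$, and it equals $f(k)$.

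\subsection{Future directions}
We conjecture that the constant $1/4$ holds for all convex drawings. The present argument does not give this, because $\Psi$ is concave on $[k,2k]$, and so a vertex of high degree need not compensate for one of low degree.

We also conjecture that $\kappa_{\mathrm{bip}}=1/6$. Since $\kappa_{\mathrm{bip}}\le2\kappa$, this would imply $\kappa\ge1/12$, which is within eight percent of $8/(9\pi^2)$.

\subsection*{Structure of the paper}
Section~\ref{sec:convex} contains the main inequality, and Section~\ref{sec:construction} contains the matching constructions. Theorems~\ref{thm:main}, \ref{thm:regular} and~\ref{thm:uniform} are deduced in Section~\ref{sec:reduction}. Section~\ref{sec:lines} treats layered drawings.

\section{Convex drawings}\label{sec:convex}

\subsection{Main Theorem}
We write $x_+=\max\{x,0\}$. The following inequality is the source of all our lower bounds with constant $1/4$.

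\begin{theorem}\label{thm:deficiency}
For every integer $k\ge2$ and every convex drawing $\D$ with $n$ vertices,
\begin{equation}\label{eq:deficiency}
 \crs(\D)\ge f(k)\,n-\frac{k^2}{2}\sum_v\bigl(2k-\deg(v)\bigr)_+\,.
\end{equation}
\end{theorem}

Label the vertices $1,\dots,n$ in cyclic order. Let $a_v$ and $b_v$ be the numbers of neighbors of $v$ that are larger and smaller than $v$, respectively. For $x<y$, set
\[
 R(x,y):=\#\{z>y: xz\in E\}\,,\qquad L(x,y):=\#\{z<x: zy\in E\}\,.
\]
Each crossing consists of edges $zy$ and $xz'$ for a unique quadruple $z<x<y<z'$. Grouping the crossings by their two middle vertices gives
\begin{equation}\label{eq:cells}
 \crs(\D)=\sum_{x<y}R(x,y)\,L(x,y)\,.
\end{equation}

We now introduce the functions used to bound the summands. Fix $k\ge2$, and let
\[
 J:=\{k-1,k-3,k-5,\dots\}\cap\mathbb Z_{>0}\,,\qquad S(i):=\sum_{j\in J,\ j\le i}j\quad(i\in\mathbb Z)\,.
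\]
To a pair of vertices $x<y$ with $y-x=t$ we attach the parameter
\[
 j_t:=(k+1-2t)_+\,.
\]
The sequence $j_1,j_2,\dots$ lists $J$ in decreasing order and is zero afterwards. Induction on $k$ in steps of two gives
\begin{equation}\label{eq:sums}
 S(k-1)=\Bigl\lfloor\frac{k^2}4\Bigr\rfloor\,,\qquad \sum_{j\in J}j^2=\binom{k+1}3\,.
\end{equation}
It follows that
\begin{equation}\label{eq:fsum}
 \binom k3+\sum_{j\in J}\binom j2=\frac{k(k-1)^2}{4}-\frac12\Bigl\lfloor\frac{k^2}4\Bigr\rfloor=f(k)\,.
\end{equation}
Indeed, the middle expression is an integer, and it exceeds $k(k-2)(2k-1)/8$ by $0$ or $1/8$.

Next, consider the quadratic polynomial
\[
 q(r):=\frac{k(k-1)}4-\frac{(r-k)(r-k+1)}2\,.
\]
It satisfies $q(2k-1-r)=q(r)$, and expanding both sides shows that
\begin{equation}\label{eq:square}
 r\ell-q(r)-q(\ell)=\frac{(r+\ell-k)(r+\ell-k+1)}2\,.
\end{equation}

\begin{definition}\label{def:potentials}
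For $j\in J\cup\{0\}$, put $C_j:=jk+\binom j2+2S(j)$. For integers $r\ge0$, define
\begin{align*}
 \beta(r)&:=\begin{cases}q(r)+S(r-k)&\text{if }r\le2k-1,\\ 0&\text{if }r\ge2k,\end{cases}\\
 \gamma_j(r)&:=j\min\{r,k+j\}-\tfrac12C_j\,,\\
 \theta_j(r)&:=\gamma_j(r)+\beta(r)+\bigl(S(j)-S(r-k)\bigr)_+\,,\\
 \Psi(r)&:=\sum_{i=0}^{r-1}\beta(i)+\sum_{j\in J}\gamma_j(r)\,.
\end{align*}
\end{definition}

Note that $\gamma_0=0$ and that $\gamma_j(0)\le0$. We use $\gamma_j$ for nonadjacent pairs and $\theta_j$ for adjacent pairs. The properties we need are collected in three lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Local inequalities]\label{lem:local}
For $j\in J\cup\{0\}$ and all integers $r,\ell\ge0$,
\[
 r\ell\ge\gamma_j(r)+\gamma_j(\ell)\qquad\text{and}\qquad r\ell\ge\theta_j(r)+\theta_j(\ell)\,.
\]
\end{lemma}

\begin{lemma}[Telescoping identity]\label{lem:telescope}
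Let $r_0,r_1,\dots$ be an eventually zero sequence of integers with $r_{t-1}-r_t\in\{0,1\}$. For $t\ge1$, set
\[
 c_t:=\begin{cases}\gamma_{j_t}(r_t)&\text{if }r_{t-1}=r_t,\\ \theta_{j_t}(r_t)&\text{if }r_{t-1}=r_t+1.\end{cases}
\]
Then $\sum_{t\ge1}c_t=\Psi(r_0)$.
\end{lemma}

\begin{lemma}[Vertex inequality]\label{lem:vertex}
For all integers $a,b\ge0$,
\[
 \Psi(a)+\Psi(b)\ge f(k)-\frac{k^2}2(2k-a-b)_+\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
Fix a vertex $v$. Apply Lemma~\ref{lem:telescope} to the sequence whose $t$-th term counts the neighbors of $v$ larger than $v+t$, and call the resulting summands $c_t^+(v)$. Apply it also to the sequence counting the neighbors smaller than $v-t$, and call the summands $c_t^-(v)$. Then
\begin{equation}\label{eq:rows}
 \Psi(a_v)+\Psi(b_v)=\sum_{t\ge1}\bigl(c_t^+(v)+c_t^-(v)\bigr)\,.
\end{equation}
If $v+t>n$, then $c_t^+(v)=\gamma_{j_t}(0)\le0$. Likewise, $c_t^-(v)\le0$ if $v-t<1$.

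The remaining summands come in pairs $c_t^+(x),c_t^-(y)$, one pair for each $1\le x<y\le n$, with $t=y-x$. At step $t$, the two sequences take the values $R(x,y)$ and $L(x,y)$. Both drop at this step if $xy$ is an edge, and neither drops otherwise. In either case, Lemma~\ref{lem:local} gives
\[
 c_t^+(x)+c_t^-(y)\le R(x,y)\,L(x,y)\,.
\]
Summing \eqref{eq:rows} over $v$ and using \eqref{eq:cells}, we obtain
\[
 \crs(\D)\ge\sum_v\bigl(\Psi(a_v)+\Psi(b_v)\bigr)\,.
\]
Since $a_v+b_v=\deg(v)$, Lemma~\ref{lem:vertex} completes the proof.
\end{proof}

\subsection{Proofs of Lemmas}\label{sec:lemmas}
We begin with two observations. First, $\gamma_i(r+1)-\gamma_i(r)$ equals $i$ if $i>r-k$, and equals zero otherwise. Thus, for $j\in J\cup\{0\}$,
\begin{equation}\label{eq:increments}
 \sum_{i\in J,\ i\le j}\bigl(\gamma_i(r+1)-\gamma_i(r)\bigr)=\bigl(S(j)-S(r-k)\bigr)_+\,.
\end{equation}
Second, $q(r)\ge q(0)=-k(k-1)/4$ for $0\le r\le 2k-1$, and $q(r)\le k(k-1)/4$ for every integer $r$. Together with \eqref{eq:sums}, this gives
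\begin{equation}\label{eq:range}
 0\le q(r)+S(k-1)\le\frac{k^2}2\qquad(0\le r\le2k-1)\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We first reduce to the case $r,\ell\le k+j$. Replacing $r$ and $\ell$ by their minima with $k+j$ does not increase $r\ell$. It therefore suffices to check that $\gamma_j$ and $\theta_j$ are nonincreasing for $r\ge k+j$. In this range $\gamma_j$ is constant and $\theta_j=\gamma_j+\beta$. For $1\le i\le k-1$, we have
\[
 \beta(k+i)-\beta(k+i-1)=-i+S(i)-S(i-1)\le0\,.
\]
Moreover, $\beta(2k-1)\ge0$ by \eqref{eq:range}, and $\beta$ vanishes from $2k$ onwards. Hence $\beta$ is nonincreasing for $r\ge k$, as required.

Now assume that $0\le r,\ell\le k+j$. Using $2i\ge i+(i-1)$ for each term $i$ of $S(j)$, we get $2S(j)\ge\binom{j+1}2$, and so $C_j\ge j(k+j)$. Therefore,
\[
 r\ell-\gamma_j(r)-\gamma_j(\ell)\ge r\ell-j(r+\ell)+j(k+j)\,.
\]
The right-hand side is affine in each of $r$ and $\ell$. At the corners of the square $[0,k+j]^2$, its values are $j(k+j)$, $0$, $0$ and $k(k+j)$. It is thus nonnegative on the whole square, which proves the first inequality.

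For the second, note that $r\le k+j\le2k-1$ and $S(r-k)\le S(j)$. Definition~\ref{def:potentials} then simplifies to
\[
 \theta_j(r)=q(r)+jr-\frac12\left(jk+\binom j2\right),
\]
and the same holds for $\ell$. Writing $X=r+\ell-k$ and using \eqref{eq:square}, we find
\begin{equation}\label{eq:slack}
 r\ell-\theta_j(r)-\theta_j(\ell)=\frac{X(X+1)}2-jX+\binom j2=\frac{(X-j)(X-j+1)}2\,.
\end{equation}
A product of two consecutive integers is nonnegative, so the second inequality follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:telescope}]
For $t\ge0$, let
\[
 \Phi_t(r):=\sum_{i=0}^{r-1}\beta(i)+\sum_{s>t}\gamma_{j_s}(r)\,.
\]
Then $\Phi_0=\Psi$ and $\Phi_{t-1}(r)-\Phi_t(r)=\gamma_{j_t}(r)$. The nonzero values of $j_s$ with $s\ge t$ are the elements of $J$ not exceeding $j_t$. By \eqref{eq:increments},
\[
 \Phi_{t-1}(r+1)-\Phi_t(r)=\beta(r)+\bigl(S(j_t)-S(r-k)\bigr)_++\gamma_{j_t}(r)=\theta_{j_t}(r)\,.
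\]
Hence $c_t=\Phi_{t-1}(r_{t-1})-\Phi_t(r_t)$ in both cases. The sum telescopes to $\Phi_0(r_0)$, because $\Phi_t(r_t)=\Phi_t(0)=0$ for large $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Applying \eqref{eq:increments} with $j=k-1$, we get
\[
 \Psi(r+1)-\Psi(r)=\begin{cases}q(r)+S(k-1)&\text{if }r\le2k-1,\\0&\text{if }r\ge2k.\end{cases}
\]
By \eqref{eq:range}, all these increments lie in $[0,k^2/2]$. If $a+b>2k$, we may thus decrease $a$ and $b$ until their sum is $2k$. If $a+b<2k$, we may increase $a$ at a cost of at most $k^2/2$ per step. It remains to prove that
\[
 \Psi(a)+\Psi(2k-a)=f(k)\qquad(0\le a\le2k)\,.
\]
We have $2\Psi(0)=-\sum_{j\in J}C_j$. The symmetry $q(2k-1-r)=q(r)$ turns the increments with indices $0,\dots,2k-a-1$ into those with indices $a,\dots,2k-1$. Consequently,
\begin{equation}\label{eq:total}
 \Psi(a)+\Psi(2k-a)=\sum_{r=0}^{2k-1}q(r)+\sum_{j\in J}(2kj-C_j)\,.
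\end{equation}
The first sum equals
\[
 \frac{k^2(k-1)}2-2\binom{k+1}3=\binom k3\,.
\]
For $j\in J$, exactly $(k+1-j)/2$ elements of $J$ are at least $j$. Hence $2\sum_{j\in J}S(j)=\sum_{j\in J}j(k+1-j)$, and the second sum in \eqref{eq:total} equals
\[
 \sum_{j\in J}\left(kj-\binom j2-j(k+1-j)\right)=\sum_{j\in J}\binom j2\,.
\]
By \eqref{eq:fsum}, the total is $f(k)$.
\end{proof}

\section{Optimal constructions}\label{sec:construction}

Let $P_n^k$ be the graph on $\{1,\dots,n\}$ in which distinct vertices are adjacent when they differ by at most $k$. Take a strictly convex closed curve, and place vertex $i$ on it with abscissa $i$, on the upper arc if $i$ is odd and on the lower arc if $i$ is even. In this section, labels refer to abscissas and not to the cyclic order. For $k=2$, the result is the zigzag triangulation of a polygon.

Consider four vertices $x_1<x_2<x_3<x_4$. If $x_2$ and $x_3$ have the same parity, then the diagonals of their quadrilateral are $x_1x_3$ and $x_2x_4$. Otherwise, the diagonals are $x_1x_4$ and $x_2x_3$. In particular, two edges can cross only if the intervals that they span overlap.

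\begin{proposition}\label{prop:construction}
Let $k\ge2$, and place the vertices as above.
\begin{itemize}
\item[(i)] The drawing of $P_n^k$ has at most $f(k)\,n$ crossings.
\item[(ii)] If $n\ge2k+1$, some graph of minimum degree at least $2k$ has at most $f(k)\,n+O(k^4)$ crossings.
\item[(iii)] If $n\ge6k+2$, some $2k$-regular graph has at most $f(k)\,n+kn+O(k^4)$ crossings.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix $x_2$ and the difference $h=x_3-x_2$, which must lie in $\{1,\dots,k-1\}$. If $h$ is even, a crossing requires $x_3-x_1\le k$ and $x_4-x_2\le k$. This leaves at most $(k-h)^2$ choices for $(x_1,x_4)$. If $h$ is odd, a crossing requires $x_4-x_1\le k$, which leaves at most $\binom{k-h}2$ choices. The even values of $h$ contribute $(k-2)^2+(k-4)^2+\dots=\binom k3$, and the odd values contribute $\sum_{j\in J}\binom j2$. Now use \eqref{eq:fsum} and sum over $x_2$.

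(ii) Add edges to $P_n^k$ so that its first $2k+1$ vertices and its last $2k+1$ vertices form cliques. The minimum degree becomes at least $2k$. There are $O(k^2)$ new edges. Each spans an interval of length at most $2k$, and so it crosses $O(k^2)$ edges.

(iii) In $P_n^k$, a vertex $i\le k$ lacks $k+1-i$ edges. The same happens at the other end, and all remaining vertices have degree $2k$. If $\binom{k+1}2$ is odd, add the edge $\{1,n\}$. The total number $W$ of edges still lacking at the left end is now even.

List the vertices $1,\dots,k$ in order, repeating each according to the number of edges that it lacks. Join the $W$ entries of this list to the vertices of the clique $Q=\{2k+1,\dots,3k+1\}$, running through $Q$ cyclically. These edges are new, since they have length greater than $k$. They are distinct, since no vertex is listed more than $k$ times.

The numbers of edges gained by the vertices of $Q$ sum to $W$ and differ from one another by at most one. They form the degree sequence of a graph on $Q$. Indeed, a graph on $Q$ with $W/2$ edges that minimizes the sum of the squared degrees has all degrees within one of each other, and we may relabel its vertices. Delete the edges of this graph from $Q$, and perform the symmetric operation at the right end.

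The resulting graph is $2k$-regular. The edge $\{1,n\}$, if present, is crossed at most $kn$ times. The other $O(k^2)$ new edges span intervals of length at most $3k$, so they create $O(k^4)$ further crossings.
\end{proof}

\begin{remark}
The functions in Definition~\ref{def:potentials} are fitted to this drawing. Read the cyclic order as the odd vertices in increasing order followed by the even vertices in decreasing order, and ignore the two ends. An edge joining vertices $t$ steps apart on the same side has $R+L=2k-2t=k+j_t-1$. An edge joining the two sides has $R+L\in\{k-1,k\}$. These are precisely the zeros of \eqref{eq:slack} for $j=j_t$ and for $j=0$.
\end{remark}

\section{Reduction}\label{sec:reduction}

We now derive the results on convex drawings stated in the introduction. We repeatedly use that $f(k)=k^3/4+O(k^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the hypothesis on the minimum degree, the sum in \eqref{eq:deficiency} vanishes. The construction is Proposition~\ref{prop:construction}(ii).
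\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $k=\lfloor m/n\rfloor$, which tends to infinity. Almost regularity gives $\sum_v(2k-\deg(v))_+=o(kn)$. Hence Theorem~\ref{thm:deficiency} yields
\[
 \crs(\D)\ge\Bigl(\frac14-o(1)\Bigr)k^3n=\Bigl(\frac14-o(1)\Bigr)\frac{m^3}{n^2}\,.
\]
For sharpness, take instead the least $k$ for which the number $kn-\binom{k+1}2$ of edges of $P_n^k$ is at least $m$. Since $n\ll m\ll n^2$, we have $k\sim m/n$ and $k=o(n)$. Deleting fewer than $n$ edges leaves exactly $m$. The resulting sequence is almost regular, and Proposition~\ref{prop:construction}(i) gives the required bound. If $m/n$ is an integer, use Proposition~\ref{prop:construction}(iii) with $k=m/n$; its error terms are $o(k^3n)$.
\end{proof}

A uniform sequence need not be almost regular, since nearby vertices may have very different degrees. We remove these fluctuations by redistributing the edges within short arcs.

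\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Fix $N$ and divide the circle into $N$ half-open arcs of equal length. Each arc contains $n/N+O(1)$ vertices. By uniformity, their degrees sum to $(2e/N+o(1))\,n^2$.

Define a random drawing $\D_n'$ on the same vertices as follows. Include each pair of vertices independently, with probability equal to the edge density of $\D_n$ between the two arcs containing them. If they lie in the same arc, use the edge density inside that arc.

When the endpoints of two edges lie in four distinct arcs, the arcs alone determine whether the edges cross. The expected number of such crossings in $\D_n'$ therefore equals their number in $\D_n$. Only $O(n^4/N)$ quadruples have two vertices in one arc, so
\[
 \mathbb E[\crs(\D_n')]\le\crs(\D_n)+O(n^4/N)\,.
\]
In $\D_n'$, the expected degree of a vertex is the average degree of its arc in $\D_n$, namely $(2e+o(1))\,n$. Its variance is at most $n$. With $k=\lfloor en\rfloor$, it follows that
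\[
 \mathbb E\Bigl[\sum_v\bigl(2k-\deg_{\D_n'}(v)\bigr)_+\Bigr]=o(n^2)\,.
\]
Taking expectations in \eqref{eq:deficiency}, we obtain
\[
 \liminf_{n\to\infty}\frac{\crs(\D_n)}{n^4}\ge\frac{e^3}4-O(1/N)\,.
\]
Letting $N\to\infty$ proves the lower bound.

For the upper bound, use Proposition~\ref{prop:construction}(iii) with $k=\lfloor en\rfloor$, and move the vertices to the roots of unity while keeping their cyclic order. These graphs are regular, so the sequence is uniform.
\end{proof}

\section{Drawings on parallel lines}\label{sec:lines}

The part of \eqref{eq:cells} coming from adjacent pairs already gives a linear inequality for all graphs. Its two-layer case is a finite form of the theorem of Lepsveridze and Sol\'e-Pi~\cite{LS}.

\begin{proposition}\label{prop:linear}
Let $u\ge2$ be an integer. Every two-layer drawing satisfies
\begin{equation}\label{eq:twolayer}
 \crs(\D)\ge\binom u2m-\binom{u+1}3n\,.
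\end{equation}
Every layered drawing, and every convex drawing, satisfies
\begin{equation}\label{eq:layered}
 \crs(\D)\ge\binom u2m-2\binom{u+1}3n\,.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:square} with $k=u$ to $\min\{r,u\}$ and $\min\{\ell,u\}$. For integers $r,\ell\ge0$, this gives
\[
 r\ell\ge\binom u2-\binom{(u-r)_+}2-\binom{(u-\ell)_+}2\,.
\]
Take a convex drawing, and sum this inequality over its edges $xy$, $x<y$, with $r=R(x,y)$ and $\ell=L(x,y)$. For fixed $x$, the values of $R(x,y)$ along these edges are $0,\dots,a_x-1$. Similarly, for fixed $y$, the values of $L(x,y)$ are $0,\dots,b_y-1$. Since $\sum_{r\ge0}\binom{(u-r)_+}2=\binom{u+1}3$, identity \eqref{eq:cells} implies
\[
 \crs(\D)\ge\binom u2m-\binom{u+1}3\bigl(\#\{v:a_v>0\}+\#\{v:b_v>0\}\bigr)\,.
\]
This proves \eqref{eq:layered} for convex drawings.

A two-layer drawing has the same crossing pairs as the convex drawing that lists the first layer from left to right and then the second from right to left. In that order, no vertex has both $a_v>0$ and $b_v>0$, which proves \eqref{eq:twolayer}.

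Finally, apply \eqref{eq:twolayer} to each strip between consecutive lines of a layered drawing. Every edge lies in one strip and every vertex borders at most two, so summing gives \eqref{eq:layered}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
The lower bound follows from \eqref{eq:layered} with $u=\lceil m/n\rceil$.

For the upper bound, we stack copies of the band from~\cite{ADFS,LS}. Put $h=\lfloor n/\sqrt m\rfloor$ and $N=\lfloor n/h\rfloor$. Then $h\to\infty$, $hN\sim n$, and $N\sim\sqrt m\gg m/n$. Take $h$ parallel lines, each carrying $N$ vertices numbered from left to right. For an integer $1\le u\le N$, join vertex $x$ of each line to vertex $y$ of the next line whenever $0\le y-x<u$. The number of edges is
\[
 (h-1)\left(Nu-\binom u2\right).
\]
Choose the least $u$ for which this is at least $m$. Then $u\sim m/n$.

Within one strip, consider edges starting at $x$ and $x+i$, where $i\ge1$, with offsets $s,s'\in\{0,\dots,u-1\}$. They cross exactly when $i+s'<s$. There are $\binom{u-i}2$ such pairs $(s,s')$ if $i<u$, and none otherwise. Each strip thus contains at most $N\binom u3$ crossings. After deleting surplus edges and adding isolated vertices, we have $n$ vertices, $m$ edges, and at most
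\[
 n\binom u3=\Bigl(\frac16+o(1)\Bigr)\frac{m^3}{n^2}
\]
crossings. A small displacement of the vertices along their lines removes triple crossings. The graph is bipartite, with classes given by the parity of the line, and therefore $\kappa_{\mathrm{bip}}\le1/6$.
\end{proof}

\end{document}
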